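\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zo}{\{0,1\}}
\newcommand{\dep}{\mathrm{dep}}
\newcommand{\prob}{\mathrm{Prob}}
\newcommand{\E}{\mathrm{E}}

\title{Optimal bounds for independence amplification\\ in Kolmogorov complexity theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zimand proved that, apart from a trivial case, computable functions cannot lower the
dependency of two $n$-bit strings from $\alpha$ to $\alpha-\log n-3\log\alpha$. We find the
optimal reduction up to an additive constant, and we do so for procedures that may propose $K$
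pairs of strings, only one of which has to be good. Under mild conditions on the parameters,
the least dependency that can be guaranteed is $\alpha/K\pm O(1)$ for total procedures and
$\max\{0,\alpha/K-\log K\}\pm O(1)$ for partial ones, for every computable $K=K(n)$. The case
$K=1$ removes the logarithmic loss from Zimand's theorem. It also follows that constant
dependency costs $\log\alpha\pm O(1)$ bits of advice with total functions, but only
$\log\alpha-\log\log\alpha\pm O(1)$ bits with partial ones. Finally, for total procedures and
constant $K$, we show that the trivial case can be narrowed to outputs of constant complexity
given $n$, at the price of a logarithmic error.
\end{abstract}

\section{Introduction}

A Kolmogorov extractor turns strings that contain some randomness into a string that is nearly
incompressible. No algorithm can do this with a single source, and two ways around the obstacle
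have been studied: one can use two sources that are not too dependent, or one can allow a few
bits of advice about the source.

Advice for a single source is well understood. Fortnow et al.~\cite{FHPVW} showed that
constantly many bits raise any positive randomness rate to $1-\epsilon$. Lower bounds were given
by Vereshchagin and Vyugin~\cite{VV} and Muchnik et al.~\cite{MMSV}, and Zimand~\cite{Z11} showed
that rate $1-o(1)$ requires, and is attained with, an unbounded amount of advice. Bienvenu, Csima
and Harrison-Trainor~\cite{BCH} found the exact increase in rate achievable with a constant
number of functions. In their setting, partial functions do better than total ones only on the
boundary of the achievable region.

With two sources, the obstacle is their dependency,
\[
\dep(x,y)=\max\{C(x)-C(x\mid y),\ C(y)-C(y\mid x)\}.
\]
Let $S_{s,\alpha}$ consist of the pairs of $n$-bit strings with $C(x),C(y)\ge s$ and
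$\dep(x,y)\le\alpha$. Zimand~\cite{Z10} asked whether such a pair can be transformed into a pair
$(u,v)$ with $\dep(u,v)\le\beta$, for some $\beta<\alpha$. Strings of complexity below $\beta$
satisfy this trivially, so he also required $C(u),C(v)\ge\beta+8\log n$. His main theorem says
that no computable transformation reaches $\beta=\alpha-\log n-3\log\alpha$, provided
$\alpha\le n/2-5\log n$ and $s\le n-\alpha-2\log n-O(1)$. The survey~\cite{Zsurvey} places this
result in context, and Ball, Goldreich and Malkin~\cite{BGM} study extraction from dependent
distributions. We know of no later sharpening of the theorem.

We consider the more general situation in which the transformation proposes $K$ candidate pairs
and succeeds if one of them is good. This is the same as allowing $\log K$ bits of advice about
$(x,y)$. The transformation is \emph{total} if it always produces all $K$ candidates; a
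\emph{partial} one may diverge on some of them. In the informal statements below, $s\le n-\alpha$.
\smallskip

\emph{Result 1} (informal; see Theorem~\ref{t:limits}). A total transformation with $K$
candidates cannot guarantee dependency below $\alpha/K-O(1)$. A partial one cannot guarantee
dependency below $\alpha/K-\log K-O(1)$.
\smallskip

For $K=1$ this gives $\beta\ge\alpha-O(1)$, for partial functions as well and without the
restriction $\alpha\le n/2-5\log n$. The bounds hold for infinitely many $n$ whatever the output
length is, and for all $n$ if the output length determines $n$ up to boundedly many
possibilities.

The requirement $C(u),C(v)\ge\beta+8\log n$ excludes many outputs that are far from trivial.
One might hope to gain something by outputting, say, independent strings of complexity
$\sqrt\alpha$. This does not help.
\smallskip

\emph{Result 2} (informal; see Theorem~\ref{t:common}). For every total transformation with a
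constant number $K$ of candidates there is an input in $S_{s,\alpha}$ on which each candidate
$(u,v)$ fails as follows. Either one of $u,v$ has constant complexity given $n$, or $u$ and $v$
have $\alpha/K-O(\log n)$ bits of common information.
\smallskip

Common information is meant in the sense of G\'acs and K\"orner~\cite{GK}: there is a string of
that complexity which is simple given $u$ and also simple given $v$. This is stronger than
dependency. Result~2 is new already for $K=1$.

Our last result is that both bounds in Result~1 are attained.
\smallskip

\emph{Result 3} (informal; see Theorems~\ref{t:amplifier} and~\ref{t:main}). Let
$s\ge\alpha+5\log n$. With $K$ candidates, a total transformation achieves dependency
$\alpha/K+O(1)$, and a partial one achieves $\max\{0,\alpha/K-\log K\}+O(1)$. The two output
strings can have length $s-\alpha/2-O(\log n)$ each.
\smallskip

Thus the term $\log K$ is not an artifact of the lower bound. To reach constant dependency, a
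total transformation needs $\Theta(\alpha)$ candidates, while a partial one needs
$(1+o(1))\alpha/\log\alpha$ (Corollary~\ref{c:advice}). This gap is invisible when $K$ is constant,
as it is in~\cite{BCH}.
\smallskip

\emph{Technical aspects and sources of the ideas.} A bound of the rough form $\alpha/K$, with
logarithmic errors, can be obtained by applying the theorem of Vereshchagin and Vyugin to the
output of Zimand's extractor. Result~1 refines this combination, and its ingredients are known:
balanced tables and the counting of bad columns~\cite[Section~4]{Z10}, the choice of a popular set
of values (\cite[Section~3.1]{Z10}; compare the lower bound for dispersers in~\cite{RT}), and the
greedy procedure of~\cite{VV}. The constant error comes from never describing an individual
color of the table. Results~2 and~3 need other ideas. Result~2 rests on a second moment argument
guided by an optimal partition of the candidates. The minimization involved is the Dilworth
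truncation, familiar from submodular optimization and information theory (see~\cite{Chan}). In
Result~3, a partial transformation waits until its current candidate is compressed before it
spends the next one. Partiality is also used to wait for short descriptions in~\cite{BCH}. We
organize the waiting so that the candidates are the records of a random permutation, and
R\'enyi's theorem on the independence of records~\cite{Renyi} then saves a factor $K!$.

\section{Preliminaries}

Logarithms are in base $2$, and $[m]=\{1,\dots,m\}$. We write $C(x)$ and $C(x\mid y)$ for plain
Kolmogorov complexity with respect to a fixed universal machine $U$; see~\cite{SUV} for
background. Fewer than $2^k$ strings $x$ satisfy $C(x\mid y)<k$. There is a constant $c_U$ with
$C(x)\le|x|+c_U$ and $C(x\mid y)\le C(x)+c_U$. A positive integer $m$ has self-delimiting codes of
lengths $2\log m+O(1)$ and, for $m\ge2$, $\log m+2\log\log m+O(1)$. Symmetry of information states that
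$C(x,y)=C(x)+C(y\mid x)\pm O(\log C(x,y))$.

We use two probabilistic inequalities. If $X$ is a sum of $N$ independent $0/1$ variables, each
with mean at most $q$, then $\prob[X>2qN]\le e^{-qN/3}$ (Chernoff). If $X\ge0$ has positive mean, then
$\prob[X\ge\E X/2]\ge(\E X)^2/(4\,\E[X^2])$ (Paley--Zygmund).

The parameters $s,\alpha,\beta,l,K$ are computable functions of $n$ with values in $\mathbb N$,
such that $s\le n$ and $K\ge1$. We omit the argument $n$. Constants in $O(\cdot)$ may depend on
$U$ and on the algorithms under discussion, including those for the parameters, but not on $n$.
Throughout,
\[
\gamma=\min\{\alpha,\ n-s\}.
\]
In the range considered in~\cite{Z10}, $\gamma=\alpha$. The term $n-s$ cannot be omitted in
general, since the two halves of $x$ have dependency at most $n-s+O(\log n)$.

\begin{definition}
A \emph{$K$-list procedure} $f$ is an algorithm that, given $x,y\in\zo^n$ and $i\in[K]$, either
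diverges or outputs a pair $f_i(x,y)\in\zo^l\times\zo^l$. The pairs that it outputs are the
\emph{candidates} for $(x,y)$. The procedure is \emph{total} if it never diverges. A pair $(u,v)$ is
\emph{$\beta$-good} if $\dep(u,v)\le\beta$ and $C(u),C(v)\ge\beta+8\log n$.
\end{definition}

\subsection{Limited independence}

The first lemma finds weakly dependent pairs in every dense set.

\begin{lemma}\label{l:dense}
Let $c_1=c_U+1$. Fewer than $2^{2n-\gamma+c_1}$ pairs of $n$-bit strings lie outside $S_{s,\alpha}$.
\end{lemma}

\begin{proof}
Suppose that $C(x\mid y)$ and $C(y\mid x)$ are both at least $n-\gamma+c_U$. Then
$C(x)\ge n-\gamma\ge s$ and $C(x)-C(x\mid y)\le\gamma\le\alpha$, and likewise for $y$. So
$(x,y)\in S_{s,\alpha}$. Each of the two assumptions fails for fewer than
$2^n\cdot2^{n-\gamma+c_U}$ pairs.
\end{proof}

The second lemma says that pairs in a sparse enumerable set are dependent. It isolates the
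bad-column argument of~\cite{Z10}. Call a set $G$ of pairs of strings \emph{$(h,d)$-sparse} if
$|G\cap(X\times Y)|\le2^{2h+1-d}$ whenever $|X|,|Y|\le2^h$.

\begin{lemma}\label{l:sparse}
Suppose that from positive integers $n$ and $c$ one can compute $h,d\in\mathbb N$ and enumerate a
set $G$ of pairs. There is a constant $c_2$ such that the following holds for every $c$ and all
$n$ that are sufficiently large in terms of $c$. If $G$ is $(h,d)$-sparse, $(u,v)\in G$,
$C(u)\le3n$, and $C(u),C(v)\ge h+3\log n$, then
\[
C(u\mid v,n)\le C(u)-d+2\log c+c_2 .
\]
\end{lemma}

\begin{proof}
Let $t=C(u)$ and $B=\{u'\mid C(u')\le t\}$. Call $v'$ \emph{crowded} if $(u',v')\in G$ for more
than $2^{t+2-d}$ strings $u'\in B$. The set $B$ is a union of $2^{t+1-h}$ sets of size at most
$2^h$. Hence, if $|Y|=2^h$, then $B\times Y$ contains at most
$2^{t+1-h}\cdot2^{2h+1-d}=|Y|\cdot2^{t+2-d}$ pairs of $G$. So there are fewer than $2^h$ crowded
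strings.

Crowded strings can be enumerated from $n,c,t$. Each is described by self-delimiting codes for
$n$ and $c$, by $t$ written on $\lceil\log(3n+1)\rceil$ bits, and by an $h$-bit rank. Its
complexity is therefore at most $h+2\log n+2\log\log n+2\log c+O(1)$, which is less than
$h+3\log n$ for large $n$. Thus $v$ is not crowded.

It follows that $u$ is one of at most $2^{t+2-d}$ strings that can be enumerated from $v,n,c,t$.
Write a self-delimiting code for $c$, followed by the rank of $u$ on exactly $t+2-d$ bits. Given
$v$ and $n$, a decoder reads $c$, computes $d$, recovers $t$ from the number of remaining bits,
and finds $u$. The decoder does not depend on $c$.
\end{proof}

\section{Limits on independence amplification}

\subsection{Limits with constant precision}

\begin{theorem}\label{t:limits}
Let $f$ be a $K$-list procedure, and let $D\subseteq\mathbb N$ be a decidable set on which $l$ is
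one-to-one. There is a constant $c'$ with the following property. For every sufficiently large
$n\in D$ such that
\begin{itemize}
\item[(a)] $f$ is total and $K(\beta+c')\le\gamma$, or
\item[(b)] $K(\beta+\log K+c')\le\gamma$,
\end{itemize}
some $(x,y)\in S_{s,\alpha}$ has no $\beta$-good candidate.
\end{theorem}

\begin{proof}
We treat (a) and (b) in parallel. Let $c$ be a constant, to be chosen at the end, and put
\[
b=\beta+c,\qquad M=K2^b,\qquad h=b+2\lceil\log n\rceil+5,\qquad H=2^h,\qquad c'=c+c_1+2 .
\]
Either hypothesis implies $K\le n$ and $b\le n$, and so $h\le3n$ for large $n$. (For values of
$n,c$ that violate these three inequalities, the set $G$ defined below is taken to be empty.)

\emph{The table.} There is a table $T:[2^{3n}]\times[2^{3n}]\to[M]$ in which no color fills more
than $2H^2/M$ cells of any $H$-by-$H$ rectangle. Indeed, $H\ge32nM$, so a random table violates
this for a given color and rectangle with probability at most $e^{-H^2/(3M)}\le e^{-10nH}$, and
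there are at most $M2^{6nH}\le2^{7nH}$ choices of color and rectangle. We take the first such
table, which is computable from $n$ and $c$.

Run $f$ in parallel on all inputs of length $n$. At most $2K2^{2n}\le2^{3n}$ strings appear as
components of candidates; number them in order of appearance. The \emph{color} of a pair of
numbered strings is the corresponding entry of $T$. The \emph{palette} of an input $(x,y)$ is
the set of colors of its candidates. It has at most $K$ elements.

\emph{A popular set of colors.} We construct a set $A$ of at most $K$ colors, enumerable from $n$
and $c$, that contains the palettes of at least $2^{2n-\gamma+c_1}$ inputs.

In case (a) all palettes can be computed. Each lies in some $K$-element subset of $[M]$. Let $A$
be the first $K$-element subset that contains the largest number of them. The fraction of inputs
whose palette lies in $A$ is at least
\[
\binom MK^{-1}\ge\Big(\frac K{eM}\Big)^K\ge2^{-K(b+2)}\ge2^{-\gamma+c_1}.
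\]

In case (b) we use the greedy procedure of~\cite{VV}. Start with $A_0=\emptyset$ and the set
$Z_0$ of all inputs. Given $A_j$ and $Z_j$, wait until some color outside $A_j$ has been seen in
the palettes of at least $|Z_j|/(M+1)$ members of $Z_j$. Add this color to $A_j$ to obtain
$A_{j+1}$, and let $Z_{j+1}$ consist of those members. Each $Z_j$ is nonempty, and the palettes of
its members contain $A_j$. So there is a last index $j\le K$; put $A=A_j$. If $j=K$, every member
of $Z_j$ has palette $A$. If $j<K$, each color outside $A$ occurs for fewer than $|Z_j|/(M+1)$
members of $Z_j$, so at least $|Z_j|/(M+1)$ members have their palette inside $A$. In both cases
the fraction of inputs whose palette lies in $A$ is at least
\[
(M+1)^{-K}\ge2^{-K(b+\log K+1)}\ge2^{-\gamma+c_1}.
\]

\emph{The input.} By Lemma~\ref{l:dense}, some $(x,y)\in S_{s,\alpha}$ has its palette inside $A$.
Let $G$ be the set of pairs with color in $A$. It is enumerable from $n$ and $c$, and it is
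$(h,b)$-sparse because $K\cdot2H^2/M=2^{2h+1-b}$.

Let $(u,v)$ be a candidate for $(x,y)$ with $C(u),C(v)\ge\beta+8\log n$. Then $(u,v)\in G$. For large
$n$ we have $\beta+8\log n\ge h+3\log n$ and $C(u)\le2n+O(\log n)\le3n$, so Lemma~\ref{l:sparse}
applies. Moreover $n$ is computable from $v$, as the unique element of $D$ with $l(n)=|v|$. Hence
\[
\dep(u,v)\ge C(u)-C(u\mid v)\ge\beta+c-2\log c-O(1),
\]
where the $O(1)$ term does not depend on $c$. For a large enough constant $c$ this exceeds
$\beta$, so $(u,v)$ is not $\beta$-good.
\end{proof}

\begin{remark}\label{r:lengths}
The set $D$ serves only to recover $n$ from $v$. If $l$ takes each value a bounded number of times,
then $\mathbb N$ is a finite union of such sets: the $j$-th one contains the $j$-th occurrence of
each value. If $l$ is merely unbounded, the first occurrences form an infinite set $D$. If all
complexities are conditioned on the input length $n$, as in~\cite{Zsurvey}, the same proof works for
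every $l$ and all large $n$.
\end{remark}

\subsection{Limits for outputs of low complexity}

Theorem~\ref{t:limits} says nothing about candidates of complexity below $\beta$. To handle them,
we must make the two components of a candidate dependent without destroying their complexity,
and we must do so for all candidates at once.

\begin{theorem}\label{t:common}
Let $K$ be a constant and $f$ a total $K$-list procedure. There is a constant $c$ such that, for
all sufficiently large $n$ with $\gamma\ge c\log n$, there is $(x,y)\in S_{s,\alpha}$ each of whose
candidates $(u,v)$ satisfies one of the following:
\begin{itemize}
\item[(1)] $C(u\mid n)=O(1)$ or $C(v\mid n)=O(1)$;
\item[(2)] $\dep(u,v)\ge\gamma/K-O(\log n)$, and there is a string $a$ with
$C(a)\ge\gamma/K-O(\log n)$, $C(a\mid u)=O(\log n)$ and $C(a\mid v)=O(\log n)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $b=\lfloor\gamma/K\rfloor-c_3\lceil\log n\rceil$. The constant $c_3$ is chosen in Step~4, and $c$ is
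then taken large enough that $b\ge1$. The exponents in the expressions $n^{O(1)}$ below depend
only on $K$. Write $z=(x,y)$ and $f_i(z)=(u_i(z),v_i(z))$. Everything constructed in Steps 1--3 is
computable from $n$.

\emph{Step 1: fixing popular values.} Start with $Z=\zo^n\times\zo^n$ and $I=[K]$. As long as, for
some $i\in I$, one of $u_i,v_i$ takes some value on at least a $2^{-b}$ fraction of $Z$, replace $Z$ by
the set of its elements with that value and delete $i$ from $I$. At the end,
\[
|Z|\ge2^{2n-(K-|I|)b}.
\]
For $z\in Z$, the deleted candidates satisfy (1). If $I$ is empty, then
$|Z|\ge2^{2n-\gamma}n^{c_3}$ and Lemma~\ref{l:dense} finishes the proof. So let $I\ne\emptyset$.

\emph{Step 2: coarsening.} Give $Z$ the uniform distribution. For $i\in I$, each value of $u_i$ has
probability below $2^{-b}$. Group these values into classes, going through them in order and
closing a class as soon as its probability reaches $2^{-b}$. There are at most $2^b$ classes, each
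of probability below $2^{1-b}$. Let $a_i(z)$ be the number of the class of $u_i(z)$, and define
$a'_i(z)$ from $v_i(z)$ in the same way.

For nonempty $Q\subseteq I$, let $w_Q(z)=(a_i(z),a'_i(z))_{i\in Q}$, and let $p_Q(z)$ be the
probability of the value $w_Q(z)$. Then $2^{-2n}\le p_Q(z)<2^{1-b}$. Since $w_{\{i\}}$ takes at most
$2^{2b}$ values, at least half of the $z\in Z$ satisfy $p_{\{i\}}(z)\ge2^{-2b}/(2K)$ for all $i\in I$.
Among these, choose a largest set $Z'$ on which each $\lceil-\log p_Q(z)\rceil$ has a constant value
$r(Q)$. Then $\rho=|Z|/|Z'|\le n^{O(1)}$, and for $z\in Z'$,
\begin{equation}\label{e:ranks}
2^{-r(Q)}\le p_Q(z)<2^{1-r(Q)},\qquad r(Q)\ge b,\qquad r(\{i\})\le2b+\log(4K).
\end{equation}

\emph{Step 3: a random restriction.} Choose a partition $Q_1,\dots,Q_m$ of $I$ into nonempty blocks
that minimizes $\sum_j(r(Q_j)-b)$. Put $q_j=2^{b-r(Q_j)}\le1$ and $q=\prod_jq_j$. Comparing it with the
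partition into singletons gives $q\ge2^{-|I|b}/(4K)^K$. For nonempty $J\subseteq[m]$ let
$Q_J=\bigcup_{j\in J}Q_j$. Comparing it with the partition in which these blocks are merged gives
\begin{equation}\label{e:merge}
\prod_{j\in J}q_j\ge2^{b-r(Q_J)}.
\end{equation}

By~\eqref{e:ranks}, $w_{Q_j}$ takes at most $2^{r(Q_j)}$ values on $Z'$. Put each of them into a set
$W_j$ with probability $q_j$, all choices being independent, and let
\[
Y=\{z\in Z'\mid w_{Q_j}(z)\in W_j\text{ for all }j\}.
\]
Then $\E|W_j|\le2^b$, and $\mu=\E|Y|=q|Z'|\ge2^{2n-Kb}/n^{O(1)}$. For each of the functions
$a\in\{a_i,a'_i\mid i\in I\}$, let $N_a$ be the number of $(z,z')\in Y\times Y$ with $a(z)=a(z')$.

For $z,z'\in Z'$, let $J$ be the set of those $j$ with $w_{Q_j}(z)=w_{Q_j}(z')$. Then
$\prob[z,z'\in Y]=q^2/\prod_{j\in J}q_j$. If $J\neq\emptyset$, this is at most $q^22^{r(Q_J)-b}$
by~\eqref{e:merge}. For given $z$ and $J\ne\emptyset$, there are fewer than $2^{1-r(Q_J)}|Z|$ choices of $z'$
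by~\eqref{e:ranks}. So the pairs with $J\ne\emptyset$ contribute at most
\[
2^K\cdot2^{1-b}q^2|Z'||Z|=2^{K+1-b}\rho\mu^2
\]
to each of $\E[|Y|^2]$ and $\E N_a$. The pairs with $J=\emptyset$ contribute at most $\mu^2$ to
$\E[|Y|^2]$. They contribute at most $2^{1-b}\rho\mu^2$ to $\E N_a$, because each class has
probability below $2^{1-b}$. With $\lambda=2^{K+2}\rho\le n^{O(1)}$ we obtain
\[
\E[|Y|^2]\le\lambda\mu^2,\qquad\E N_a\le\lambda2^{-b}\mu^2 .
\]
By the Paley--Zygmund inequality, $|Y|\ge\mu/2$ with probability at least $1/(4\lambda)$. By Markov's
inequality, the probability that one of the at most $3K$ variables $|W_j|,N_a$ exceeds $16K\lambda$
times our bound on its mean is at most $3/(16\lambda)$. Hence some outcome satisfies
\begin{equation}\label{e:outcome}
|Y|\ge\mu/2,\qquad|W_j|\le16K\lambda2^b,\qquad N_a\le64K\lambda^22^{-b}|Y|^2
\end{equation}
for all $j$ and $a$. We fix the first such outcome.

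\emph{Step 4: the input.} We have $|Y|\ge2^{2n-\gamma}n^{c_3}/n^{O(1)}$. Choose $c_3$ so that, by
Lemma~\ref{l:dense}, fewer than $|Y|/2$ elements of $Y$ lie outside $S_{s,\alpha}$. Let $R$ be the set of
numbers of complexity below $b-c_4\log n$, so $|R|\le2^{b+1}/n^{c_4}$. By the Cauchy--Schwarz
inequality, at most $\sqrt{|R|N_a}$ elements $z\in Y$ have $a(z)\in R$. By~\eqref{e:outcome} this is at
most $|Y|/(4K)$, if the constant $c_4$ is large enough. There are at most $2K$ functions $a$. So there
is $z\in Y\cap S_{s,\alpha}$ such that $a_i(z)$ and $a'_i(z)$ have complexity at least $b-c_4\log n$ for all
$i\in I$.

Fix $i\in I$, and write $u,v,a,a'$ for the values of $u_i,v_i,a_i,a'_i$ at this $z$. The pair $(a,a')$
is part of an element of some $W_j$, so $C(a,a')\le b+O(\log n)$. By symmetry of information,
$C(a\mid a')=O(\log n)$. Given $n$, we can compute $a$ from $u$ and $a'$ from $v$. Therefore
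$C(a\mid u)$ and $C(a\mid v)$ are both $O(\log n)$. Since $C(u)=O(n)$, symmetry of information also gives
\[
C(u\mid v)\le C(u\mid a)+O(\log n)\le C(u)-C(a)+O(\log n)\le C(u)-b+O(\log n).
\]
As $b=\gamma/K-O(\log n)$, the candidate satisfies (2).
\end{proof}

\section{Independence amplification with advice}

We now build procedures that meet the two bounds of Theorem~\ref{t:limits}.

\subsection{Proof overview}

Call a pair of $l$-bit strings flawed if one of them can be compressed by more than $b$ bits given
the other. The flawed pairs can be enumerated, and their density is at most $\delta=2^{1-b}$. We assign
random candidates to each input. If an input is left with only flawed candidates with probability
well below $2^{-\alpha}$, then the unlucky inputs form a sparse enumerable set. By
Lemma~\ref{l:sparse}, none of them is in $S_{s,\alpha}$.

A total procedure commits to $K$ candidates in advance. They are all flawed with probability
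at most $\delta^K$, which leads to $b\approx\alpha/K$. A partial procedure can watch the enumeration.
It holds a random ordering of all pairs and proposes the first pair not yet known to be flawed.
It spends a new candidate only when the current one is enumerated. To exhaust it, the enumeration
must contain $K$ of its choices \emph{in the right order}. This has probability at most about $\delta^K/K!$,
which leads to $b\approx\alpha/K-\log K$.

The assignment has to be computable, whereas the set of flawed pairs is not. So we search for an
assignment that works against every possible enumeration. No efficiency is claimed for this search.

\subsection{Construction of the amplifier}

Let $\Omega=\zo^l\times\zo^l$, $L=|\Omega|$ and $0<\delta\le1/2$. A \emph{script} is a sequence
$\omega_1,\dots,\omega_r$ of distinct elements of $\Omega$ with $r\le\delta L$. We use two kinds of
\emph{plans}.
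\begin{itemize}
\item A \emph{fixed plan} is a tuple in $\Omega^K$. A script \emph{defeats} it if all $K$ entries occur in
the script.
\item An \emph{adaptive plan} is a linear ordering of $\Omega$. Its \emph{choice} at time $j=0,\dots,r$ is
the first element of $\Omega_j=\Omega\setminus\{\omega_1,\dots,\omega_j\}$ in this ordering. A script
\emph{defeats} it if the choice changes at least $K$ times.
\end{itemize}

\begin{lemma}\label{l:records}
A given script defeats a uniformly random fixed plan with probability at most $\delta^K$, and a
uniformly random adaptive plan with probability at most $(2e\delta/K)^K$.
\end{lemma}

\begin{proof}
The first claim is immediate. For the second, let $E_j$ be the event that the choice changes at time
$j$, that is, that $\omega_j$ comes first in $\Omega_{j-1}$. Conditioned on the relative order of
$\Omega_j$, the position of $\omega_j$ in $\Omega_{j-1}$ is uniform. The relative order of $\Omega_j$
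determines $E_{j+1},\dots,E_r$. So the events $E_j$ are independent, and
$\prob[E_j]=1/(L-j+1)\le2/L$. The probability that at least $K$ of them occur is at most
\[
\binom rK\Big(\frac2L\Big)^K\le\frac{(2\delta)^K}{K!}\le\Big(\frac{2e\delta}K\Big)^K.\qedhere
\]
\end{proof}

\begin{theorem}\label{t:amplifier}
Suppose that $s\ge\alpha+5\log n$ and $l\le s-\alpha/2-4\log n$ for all sufficiently large $n$. There are a total
$K$-list procedure $f$ and a $K$-list procedure $g$ such that, for all sufficiently large $n$ and
all $(x,y)\in S_{s,\alpha}$:
\begin{itemize}
\item[(a)] some candidate $(u,v)$ of $f$ has $C(u\mid v),\,C(v\mid u)\ge l-\alpha/K-O(1)$;
\item[(b)] some candidate $(u,v)$ of $g$ has
$C(u\mid v),\,C(v\mid u)\ge l-\max\{0,\alpha/K-\log K\}-O(1)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $c\ge1$ be a constant, to be chosen at the end. For (a) we use fixed plans and
$b=\lceil\alpha/K\rceil+c+1$. For (b) we use adaptive plans and
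\[
b=\max\{0,\ \lceil\alpha/K\rceil-\lfloor\log K\rfloor\}+c+4 .
\]
Put $\delta=2^{1-b}$ and $q=2^{-\alpha-c}$. In case (a), $\delta\le2^{-\alpha/K-c}$. In case (b),
$2e\delta/K\le2^{4-b}/K\le2^{-\alpha/K-c}$. So in both cases, by Lemma~\ref{l:records}, a given script defeats a
random plan with probability at most $q$.

\emph{The table.} Let $h=s-\lceil3\log n\rceil$ and $H=2^h$. Consider tables that assign a plan to each
cell of $\zo^n\times\zo^n$. Call a table \emph{resistant} if no script defeats more than $2qH^2$ of the
cells of any $H$-by-$H$ rectangle. Choose the plans independently at random. For a given script
and rectangle, the condition fails with probability at most $e^{-qH^2/3}$. There are at most
$2^{2nH}$ rectangles and at most $(L+1)^L\le2^{(2n+1)L}$ scripts. The hypotheses on $s$ and $l$ give
\[
qH\ge n^2/2^{c+1}\qquad\text{and}\qquad qH^2\ge Ln^2/2^{c+2}.
\]
Hence $qH^2/3>2nH+(2n+1)L$ when $n$ is large in terms of $c$, and a resistant table exists. Resistance is
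decidable, so we can compute the first resistant table from $n$ and $c$. (For values of $n,c$ with no such
table, the procedures output a fixed pair and the set $G$ below is empty.)

\emph{The procedures.} Call $(u,v)\in\Omega$ \emph{flawed} if $C(u\mid v)<l-b$ or $C(v\mid u)<l-b$. There are
at most $2\cdot2^l\cdot2^{l-b}=\delta L$ flawed pairs. Enumerating them without repetition, by a fixed
algorithm, yields a script $\sigma$.

Let $f_i(x,y)$ be the $i$-th entry of the fixed plan in cell $(x,y)$. To compute $g_i(x,y)$, follow the
adaptive plan in cell $(x,y)$ while $\sigma$ is being enumerated. Wait until its choice has changed $i-1$
times, and output the choice at that moment. In both cases, if $\sigma$ does not defeat the cell, then
some candidate is not flawed. For $f$ this is the definition of defeat. For $g$, the choice changes
at most $K-1$ times, so the final choice is a candidate, and it does not occur in $\sigma$.

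\emph{Correctness.} It remains to show that $\sigma$ defeats no cell of $S_{s,\alpha}$. Let $G$ be the set of
cells that it defeats. A cell is in $G$ exactly when some initial segment of $\sigma$ defeats it, so $G$ can
be enumerated from $n$ and $c$. Since the table is resistant, $G$ is $(h,\alpha+c)$-sparse. Suppose that
$(x,y)\in G\cap S_{s,\alpha}$. Then $C(x),C(y)\ge s\ge h+3\log n$ and $C(x)\le3n$. By Lemma~\ref{l:sparse}, and
because $n=|y|$,
\[
C(x)-C(x\mid y)\ge\alpha+c-2\log c-O(1),
\]
where the $O(1)$ term does not depend on $c$. For a large enough constant $c$, this contradicts
$\dep(x,y)\le\alpha$.
\end{proof}

\section{Optimal independence amplification}

The following task is the dependency reduction task of~\cite{Z10} with $K$ candidates in place of one.
\medskip

\noindent\fbox{\parbox{0.97\textwidth}{
LIST DEPENDENCY REDUCTION TASK for parameters $\alpha,\beta,s,l,K$.
\smallskip

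For all sufficiently large $n$ and every $(x,y)\in S_{s,\alpha}$, produce at most $K$ pairs of $l$-bit
strings, among which there is a pair $(u,v)$ with
\begin{enumerate}
\item $\dep(u,v)\le\beta$,
\item $C(u)\ge\beta+8\log n$ and $C(v)\ge\beta+8\log n$.
\end{enumerate}}}
\medskip

\begin{theorem}[Main theorem]\label{t:main}
Recall that $\gamma=\min\{\alpha,n-s\}$.
\begin{itemize}
\item[(a)] If a $K$-list procedure solves the task, then
\[
\beta\ge\gamma/K-\log K-O(1),\qquad\text{and, if it is total,}\qquad\beta\ge\gamma/K-O(1).
\]
These bounds hold for all $n$ if $l$ takes each value a bounded number of times, and for infinitely
many $n$ if $l$ is unbounded.
\item[(b)] Suppose that $\alpha+5\log n\le s\le n-\alpha$, so that $\gamma=\alpha$, and that
\[
2\alpha/K+9\log n\le l\le s-\alpha/2-4\log n .
\]
Then a total $K$-list procedure solves the task with $\beta=\alpha/K+O(1)$, and a $K$-list procedure
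solves it with $\beta=\max\{0,\alpha/K-\log K\}+O(1)$.
\item[(c)] Let $K$ be constant and $l$ arbitrary. If a total $K$-list procedure solves the task with
requirement~2 replaced by $C(u),C(v)\ge2\log n$, then $\beta\ge\gamma/K-O(\log n)$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Apply Theorem~\ref{t:limits} to the sets $D$ of Remark~\ref{r:lengths}. Its conclusion contradicts
the task, so its hypothesis fails for all large $n\in D$.

(b) Let $b$ be $\alpha/K$ in the total case and $\max\{0,\alpha/K-\log K\}$ in the other.
Theorem~\ref{t:amplifier} gives a candidate with $C(u\mid v),C(v\mid u)\ge l-b-O(1)$. As
$C(u),C(v)\le l+c_U$, its dependency is at most some $\beta=b+O(1)$. Also
$C(u),C(v)\ge l-b-O(1)\ge b+9\log n-O(1)$, which is at least $\beta+8\log n$ for large $n$.

(c) There is nothing to prove when $\gamma<c\log n$, where $c$ is the constant of
Theorem~\ref{t:common}. Otherwise take the input given by that theorem. A candidate satisfying (1) has
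a component of complexity at most $\log n+O(1)$. So the successful candidate satisfies (2).
\end{proof}

For $K=1$ and $s\le n-\alpha$, part (a) gives $\beta\ge\alpha-O(1)$. In particular it rules out
$\beta=\alpha-\log n-3\log\alpha$, which is the main theorem of~\cite{Z10}. Parts (a) and (b) match whenever
both apply. For example, they match for every $K$ when $\alpha=\lfloor n/10\rfloor$, $s=\lfloor n/2\rfloor$ and
$l=\lfloor n/3\rfloor$. We do not claim that (a) is tight outside the range of (b).

We conclude with the cost of reducing the dependency to a constant.

\begin{corollary}\label{c:advice}
Suppose that $\alpha\to\infty$, $\alpha+5\log n\le s\le n-\alpha$, $11\log n\le l\le s-\alpha/2-4\log n$, and $l$
takes each value a bounded number of times.
\begin{itemize}
\item[(a)] To solve the task for some constant $\beta$, the number of candidates that is necessary and
sufficient is $\Theta(\alpha)$ for total procedures and $(1+o(1))\,\alpha/\log\alpha$ for arbitrary ones.
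\item[(b)] There is a constant $\beta$ such that, for all large $n$, every $(x,y)\in S_{s,\alpha}$ has a
$\beta$-good pair $(u,v)$ of $l$-bit strings with $C(uv\mid xy)\le\log\alpha-\log\log\alpha+O(1)$. For every
constant $\beta$ and all large $n$, some $(x,y)\in S_{s,\alpha}$ has no such pair with
$C(uv\mid xy)\le\log\alpha-\log\log\alpha-2$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) For constant $\beta$, Theorem~\ref{t:main}(a) gives $K=\Omega(\alpha)$ in the total case. In general it gives
$K(\log K+O(1))\ge\alpha$, hence $K\ge\alpha/(\log\alpha+O(1))$. Conversely, apply Theorem~\ref{t:main}(b) with
$K=\alpha$ in the total case. In the general case apply it with a computable
$K\ge\alpha/(\log\alpha-\log\log\alpha)$ within $2$ of this value. Then
$\alpha/K\le\log\alpha-\log\log\alpha\le\log K$.

(b) Given $xy$, a candidate of the last procedure is described by its index, which proves the first claim. For
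the second, let $k=\lfloor\log\alpha-\log\log\alpha\rfloor-2$. Consider the procedure that runs the
$K=2^{k+1}-1$ programs of length at most $k$ on $xy$ and splits each $2l$-bit output into halves. Since
$K\le\alpha/(2\log\alpha)$, hypothesis (b) of Theorem~\ref{t:limits} holds for all large $n$. That theorem and
Remark~\ref{r:lengths} provide the required input.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGM} M.~Ball, O.~Goldreich, T.~Malkin. Randomness extraction from somewhat dependent
sources. In \emph{Proc.\ ITCS}, 2022. Also ECCC TR19-183.

\bibitem{BCH} L.~Bienvenu, B.~F.~Csima, M.~Harrison-Trainor. Optimal bounds for single-source
Kolmogorov extractors. arXiv:1806.05936, 2018.

\bibitem{Chan} C.~Chan, A.~Al-Bashabsheh, Q.~Zhou, T.~Kaced, T.~Liu. Info-clustering: a mathematical
theory for data clustering. arXiv:1605.01233, 2016.

\bibitem{FHPVW} L.~Fortnow, J.~Hitchcock, A.~Pavan, N.~V.~Vinodchandran, F.~Wang. Extracting Kolmogorov
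complexity with applications to dimension zero-one laws. \emph{Information and Computation}
209(4):627--636, 2011.

\bibitem{GK} P.~G\'acs, J.~K\"orner. Common information is far less than mutual information.
\emph{Problems of Control and Information Theory} 2:149--162, 1973.

\bibitem{MMSV} An.~A.~Muchnik, I.~Mezhirov, A.~Shen, N.~Vereshchagin. Game interpretation of Kolmogorov
complexity. arXiv:1003.4712, 2010.

\bibitem{RT} J.~Radhakrishnan, A.~Ta-Shma. Bounds for dispersers, extractors, and depth-two
superconcentrators. \emph{SIAM Journal on Discrete Mathematics} 13(1):2--24, 2000.

\bibitem{Renyi} A.~R\'enyi. Th\'eorie des \'el\'ements saillants d'une suite d'observations.
\emph{Annales de la Facult\'e des Sciences de l'Universit\'e de Clermont} 8:7--13, 1962.

\bibitem{SUV} A.~Shen, V.~A.~Uspensky, N.~Vereshchagin. \emph{Kolmogorov Complexity and Algorithmic
Randomness}. American Mathematical Society, 2017.

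\bibitem{VV} N.~Vereshchagin, M.~Vyugin. Independent minimum length programs to translate between given
strings. \emph{Theoretical Computer Science} 271:131--143, 2002.

\bibitem{Z10} M.~Zimand. Impossibility of independence amplification in Kolmogorov complexity theory. In
\emph{Proc.\ MFCS}, 2010. arXiv:1006.0701.

\bibitem{Zsurvey} M.~Zimand. Possibilities and impossibilities in Kolmogorov complexity extraction.
arXiv:1104.0872, 2011.

\bibitem{Z11} M.~Zimand. Symmetry of information and bounds on nonuniform randomness extraction via
Kolmogorov extractors. In \emph{Proc.\ CCC}, 2011. arXiv:1103.5669.

\end{thebibliography}
\end{document}
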